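# Subgroup growth of right-angled Coxeter groups and graph products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Baik, Petri and Raimbault on the number of index $n$ subgroups of a right-angled Coxeter group. We determine this number up to a factor $e^{O(n)}$, and do the same for every graph product of finite and infinite cyclic groups. In particular, the reflection groups of the right-angled dodecahedron and the right-angled 120-cell have $n^{3n/4}e^{O(n)}$ and $n^{11n}e^{O(n)}$ subgroups of index $n$. The proof treats a permutation representation as a sequence of face identifications and follows a potential function along that sequence.

## 1. Introduction

For a finitely generated group $\Gamma$, let $s_n(\Gamma)$ be the number of subgroups of index $n$, and put $h_n(\Gamma)=|\mathrm{Hom}(\Gamma,\mathrm{Sym}(n))|$. Exactly $(n-1)!\,s_n(\Gamma)$ of these homomorphisms are transitive.

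Let $\mathcal G$ be a finite simple graph with a group $G_v$ at each vertex. The *graph product* is the free product of the $G_v$, modulo the relations that $G_u$ and $G_v$ commute whenever $u\sim v$. Taking every $G_v=\mathbb Z/2$ gives the right-angled Coxeter group $W_{\mathcal G}$. Taking every $G_v=\mathbb Z$ gives the right-angled Artin group.

Call two vertex sets *separated* if they are disjoint and no edge joins them. Baik, Petri and Raimbault [BPR1] introduced the invariant
$$\gamma(\mathcal G)=\max\sum_i\bigl(1-2^{-|C_i|}\bigr),$$
where the maximum is over families of pairwise separated cliques $C_i$.

**Conjecture** [BPR1]. If $\mathcal G$ is not complete, then
$$\lim_{n\to\infty}\frac{\log s_n(W_{\mathcal G})}{n\log n}=\gamma(\mathcal G)-1.$$

### Previous results

The asymptotics of $s_n$ are known for free products of finite groups (Müller [Mü]) and for Fuchsian groups (Müller–Puchta [MP] for surface groups, Liebeck–Shalev [LS] in general). The lower bound in the conjecture follows from Müller's theorem.

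In [BPR1] the upper bound is proved for a class of triangle-free graphs built from trees, for several further families obtained by special constructions, and for the reflection group of the ideal octahedron. Finer asymptotics for virtually cyclic right-angled Coxeter groups and their free products are in [BPR2]. For a right-angled Artin group whose graph has independence number $\alpha$, [BPR1] proves that the limit is $\alpha-1$, with the upper bound $C^{n\log\log n}(n!)^{\alpha-1}$.

The motivation for the conjecture was the subgroup growth of hyperbolic lattices in dimension at least three. Baker and Petri [BP] record the non-cocompact octahedral example as the one case in dimension three where the factorial growth rate was known.

### New results

A *weighted graph* is a finite simple graph $H$ with a function $\omega:V(H)\to[\frac12,\infty)$. A vertex is *light* if its weight is less than $1$, and *heavy* otherwise. For $S\subseteq V(H)$ put
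$$w(S)=\begin{cases}1-\prod_{x\in S}(1-\omega(x))&\text{if all vertices of $S$ are light,}\\ \max_{x\in S}\omega(x)&\text{otherwise.}\end{cases}$$
In particular $w(\emptyset)=0$. Let $\gamma(H)$ be the maximum of $\sum_i w(C_i)$ over families of pairwise separated cliques. When all weights are $\frac12$, this is the invariant above.

**Theorem A.** Let $\Gamma$ be a graph product over $\mathcal G$ of nontrivial groups $G_v$, each finite or infinite cyclic. Give $v$ the weight $1-1/|G_v|$, where $1/\infty=0$, and let $\gamma=\gamma(\mathcal G)$. Then, as $n\to\infty$,
$$h_n(\Gamma)=n^{\gamma n}e^{O(n)}.$$
If $\Gamma$ is infinite, then
$$s_n(\Gamma)=n^{(\gamma-1)n}e^{O(n)}.$$
In particular, the conjecture holds for every graph.

For right-angled Artin groups, Theorem A improves the error factor $C^{n\log\log n}$ to $C^n$.

The method also handles arbitrary vertex groups. Write $\delta(G)=\lim \log h_n(G)/(n\log n)$ when this limit exists.

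**Theorem B.** Let $\Gamma$ be a graph product over $\mathcal G$ of finitely generated groups $G_v$ for which $\delta(G_v)$ exists. Delete the vertices with $\delta(G_v)=0$, and give each other vertex the weight $\delta(G_v)$, which is at least $\frac12$. Then $\delta(\Gamma)$ exists and equals $\gamma$ of this weighted graph.

Now let $P\subset\mathbb H^N$ be a right-angled polytope of finite volume. Its reflection group $W_P$ is a lattice. It is the right-angled Coxeter group of the graph $\mathcal G_P$ whose vertices are the facets of $P$, two facets being adjacent when they share a face of codimension two.

**Corollary C.** For every such $P$, we have $s_n(W_P)=n^{(\gamma(\mathcal G_P)-1)n}e^{O(n)}$. In particular:

| $P$ | $s_n(W_P)$ |
|---|---|
| compact dodecahedron in $\mathbb H^3$ | $n^{3n/4}e^{O(n)}$ |
| compact 120-cell in $\mathbb H^4$ | $n^{11n}e^{O(n)}$ |
| ideal 24-cell in $\mathbb H^4$ | $n^{3n}e^{O(n)}$ |

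If $P$ is compact, the same estimate holds for the number of isometry classes of orbifolds $\mathbb H^N/K$ with $[W_P:K]=n$.

Such polytopes exist for all $2\le N\le 8$ [PV]. To my knowledge, Corollary C gives the first cocompact lattices in $\mathrm{Isom}(\mathbb H^N)$, $N\ge3$, whose factorial rate of subgroup growth is known. The counts include subgroups with torsion. For manifold covers they give only an upper bound.

### The idea

Everitt [E] classifies the manifolds obtained by identifying faces of a Platonic solid. He translates face identifications into permutation representations of a Coxeter group, with faces described by cosets of parabolic subgroups. Our count of permutation representations can be described in similar terms.

An action of $W_P$ on $n$ points is a way of gluing $n$ copies of $P$. Perform the identifications one at a time. As this goes on, facets merge into larger faces, and we record the adjacency graph of the small faces that are still unglued. Initially this is $n$ copies of $\mathcal G_P$, so its $\gamma$-invariant is $n\gamma(\mathcal G_P)$.

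We show that $\gamma$ never increases, and that it drops by at least $1$ whenever two distant faces are identified. So there are at most $n\gamma(\mathcal G_P)$ such identifications, each with at most $n$ choices of partner. Identifications of nearby faces involve few choices, and there are few large faces.

The separation into small and large orbits, and the lower bound via free product quotients, already appear in [BPR1]. The main new ingredient is the use of $\gamma$ as a potential, through Lemma 2.

## 2. A gluing inequality

For a vertex set $S$, let $\partial S$ be the set of vertices outside $S$ that have a neighbour in $S$. We write $\partial q$ for $\partial\{q\}$.

**Lemma 1.** If $S_1,\dots,S_l$ are pairwise separated vertex sets in a weighted graph $H$, not necessarily cliques, then $\gamma(H)\ge\sum_i w(S_i)$.

*Proof.* If $S_i$ has a heavy vertex, replace it by a single vertex of largest weight. If $S_i$ has only light vertices and is not a clique, replace it by two nonadjacent singletons in $S_i$. These have total weight at least $1>w(S_i)$. The result is a family of pairwise separated cliques of no smaller total weight. ∎

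A *fold* from a weighted graph $H$ to a weighted graph $H'$ is a surjection $f:Y\to V(H')$, defined on a subset $Y\subseteq V(H)$, that preserves weights and sends adjacent vertices to adjacent vertices.

A nonempty set $Q\subseteq V(H)\setminus Y$ is *glued by $f$* if

- its vertices are pairwise nonadjacent and have the same weight, and
- the set $B=f(Y\cap\partial q)$ is the same for all $q\in Q$.

**Lemma 2.** Let $f$ be a fold from $H$ to $H'$.

**(a)** $\gamma(H)\ge\gamma(H')$.

Suppose further that $Q=\{q_1,\dots,q_k\}$ is glued by $f$, with common weight $\omega_0$ and with $B$ as above.

**(b)** $\gamma(H)\ge\gamma(H')+k\omega_0-\sum_{b\in B}\omega(b)$.

**(c)** If $k(1-\omega_0)\le1$ and the $q_i$ are at pairwise distance at least $6$ in $H$, then
$$\gamma(H)\ge\gamma(H')+k-1.$$

*Proof.* A *lift* of $S\subseteq V(H')$ is a subset of $Y$ that $f$ maps bijectively onto $S$. It has the same value of $w$ as $S$. Preimages of separated sets are separated.

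Fix a family $\mathcal C$ of nonempty cliques attaining $\gamma(H')$. We may assume that each member containing a heavy vertex is a singleton. In each part we construct pairwise separated sets in $H$ and apply Lemma 1.

(a) Take a lift of each $C\in\mathcal C$.

(b) Take the singletons $\{q_i\}$ and a lift of $C\setminus B$ for each $C\in\mathcal C$. These sets are pairwise separated. The bound follows because $w(S\cup\{b\})\le w(S)+\omega(b)$ for all $S$ and $b$.

(c) By (a) we may assume $k\ge2$. For $C\in\mathcal C$, write $D=C\cap B$ and $R=C\setminus B$. Choose a lift $\tilde R$ of $R$, and for each $i$ a lift $D_i\subseteq\partial q_i$ of $D$. The set $\tilde R$ is separated from $Q$. By the distance hypothesis, the sets $D_i\cup\{q_i\}$ are pairwise separated.

Call $C$ *easy* if $D=\emptyset$ or if $\tilde R$ contains two nonadjacent vertices. In the first case select the set $\tilde R$. In the second case select the two nonadjacent singletons; here $|C|\ge2$, so $w(C)<1$. In both cases the selected sets lie in $f^{-1}(C)$, are separated from $Q$, and have total weight at least $w(C)$.

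Call the other members of $\mathcal C$ *hard*. If $C$ is hard, then $D\neq\emptyset$ and $\tilde R$ is a possibly empty clique. If $\tilde R$ had neighbours in both $D_i$ and $D_j$ with $i\ne j$, there would be a path of length at most $5$ from $q_i$ to $q_j$. Hence there is an index $i(C)$ such that $\tilde R$ is separated from every $D_i$ with $i\ne i(C)$.

It remains to select sets, using only $Q$ and the preimages of hard cliques, of total weight at least
$$k-1+\sum_{C\text{ hard}}w(C).$$

*Case 1: there is no hard clique.* Select the singletons $\{q_i\}$. Their total weight is $k\omega_0\ge k-1$.

*Case 2: there are at least two hard cliques.* For each hard $C$, select $\tilde R\cup D_{i(C)}$ and the sets $D_i$ with $i\ne i(C)$. Their total weight is at least $w(C)+(k-1)/2$. Summing over the hard cliques gives the required bound.

*Case 3: there is exactly one hard clique $C$.* If $C$ is a heavy singleton, select $D_1,\dots,D_k$. Their total weight is $kw(C)\ge w(C)+k-1$.

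Otherwise all vertices of $C$ are light. Put
$$p=\max(1-\omega_0,0),\qquad x=1-w(D),\qquad y=1-w(R).$$
Then $p\le\frac12$, $kp\le1$ and $w(C)=1-xy$. Also $w(\{q_i\})\ge1-p$ and $w(D_i\cup\{q_i\})\ge1-px$.

If $R=\emptyset$, select all the sets $D_i\cup\{q_i\}$. Their total weight is at least
$$k(1-px)\ge k-x=w(C)+k-1.$$

If $R\ne\emptyset$, then $y\le\frac12$. Select $\{q_{i(C)}\}$, the set $\tilde R$, and the sets $D_i\cup\{q_i\}$ with $i\neq i(C)$. Their total weight minus $(w(C)+k-1)$ is at least
$$1-p-y+xy-(k-1)px.$$
Since $(k-1)p\le 1-p$, this is at least $(1-x)(1-p-y)\ge0$. ∎

## 3. The upper bound

**Proposition 3.** Let $\mathcal G$ be a weighted graph, and let $\Gamma$ be a graph product over $\mathcal G$ of finitely generated groups $G_v$. Assume that

- for light $v$, the group $G_v$ is finite and $\omega(v)=1-1/|G_v|$;
- for heavy $v$, we have $s_m(G_v)\le c^m m^{(\omega(v)-1)m}$ for some constant $c$ and all $m$.

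Then there is a constant $C$ such that $h_n(\Gamma)\le C^n n^{\gamma(\mathcal G)n}$ for all $n$.

The proof occupies this section. Number the vertices of $\mathcal G$ as $1,\dots,d$, and put
$$\gamma=\gamma(\mathcal G),\qquad \Omega=\max_v\omega(v),\qquad \beta_v=\max(\omega(v)-1,0).$$
After enlarging $c$, we have $c\ge1$ and
$$s_m(G_v)\le c^m m^{\beta_v m}\quad\text{for all $v$ and $m$.}\tag{1}$$
Fix generating sets of the $G_v$, each of size at most $r$. For every finite-index subgroup $J\le G_v$, fix an ordered list $g_1=1,g_2,\dots,g_m$ of left coset representatives.

### 3.1. The gluing sequence of an action

Fix an action of $\Gamma$ on $X=\{1,\dots,n\}$. Let
$$\Lambda_v=\langle G_u: u<v,\ u\sim v\rangle.$$
A *block of type $v$* is an orbit of $\Lambda_v$. A *cell of type $v$* is an orbit of $\langle\Lambda_v,G_v\rangle$. Objects of different types are regarded as different, even if they coincide as subsets of $X$. Since $G_v$ commutes with $\Lambda_v$, it permutes the type $v$ blocks in a type $v$ cell, and it does so transitively.

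List all cells as $E_1,\dots,E_T$, in increasing order of type, and within each type in increasing order of least element. Then
$$\sum_t|E_t|=dn.\tag{2}$$
At *step $t$* we reveal the cell $E_t$ together with the action on it of the vertex group of its type.

We use the following notation for step $t$.

- $u$ is the type of $E_t$.
- $A_1$ is the type $u$ block containing $\min E_t$, and $a=|A_1|$.
- $J$ is the setwise stabiliser of $A_1$ in $G_u$, and $m=[G_u:J]$.
- $A_i=g_iA_1$, for $1\le i\le m$, are the type $u$ blocks in $E_t$.

Thus $|E_t|=am$. If $u$ is light then $m\le|G_u|$, so in all cases
$$m(1-\omega(u))\le1.\tag{3}$$

For $0\le t\le T$ and a type $v$, consider the equivalence relation on $X$ generated by the pairs $(x,gx)$ where $x\in E_j$ for some $j\le t$, the type $v'$ of $E_j$ satisfies $v'<v$ and $v'\sim v$, and $g\in G_{v'}$. Its classes are the *fragments of type $v$ at time $t$*.

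At time $0$ the fragments are singletons. As $t$ grows they merge, and each stays inside a block of its own type. Once all cells of types less than $v$ are revealed, the fragments of type $v$ are exactly the blocks of type $v$.

For an integer $M\ge1$, define a weighted graph $H_t^M$ as follows.

- Its vertices are the fragments at time $t$ that have at most $M$ points and do not lie in a cell of their own type among $E_1,\dots,E_t$.
- A fragment of type $v$ has weight $\omega(v)$.
- Two fragments are adjacent if they intersect and their types are adjacent in $\mathcal G$.

The graph $H_0^M$ consists of $n$ disjoint copies of $\mathcal G$, so $\gamma(H_0^M)=\gamma n$. Each point lies in exactly one fragment of each type, so $H_t^M$ has maximum degree at most $(d-1)M$. Note that $H_t^M$ depends only on the data revealed in the first $t$ steps.

**Lemma 4.** There is a fold from $H_{t-1}^M$ to $H_t^M$. If $a\le M$, then $A_1,\dots,A_m$ are vertices of $H_{t-1}^M$, and every nonempty set of them is glued by this fold.

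*Proof.* For a fragment $F$ at time $t-1$, let $F^+$ be the fragment of the same type at time $t$ that contains it. Let $Y$ be the set of those $F$ for which $F^+$ is a vertex of $H_t^M$. Every $F\in Y$ is a vertex of $H_{t-1}^M$. The map $f(F)=F^+$ on $Y$ is onto, and it preserves types and nonempty intersections. So it is a fold.

Suppose $a\le M$. All cells of types less than $u$ are revealed by time $t-1$, so the $A_i$ are vertices of $H_{t-1}^M$. They have the same type, so they have equal weights and are pairwise nonadjacent. They are not in $Y$, because $E_t$ is revealed at step $t$.

Let $F\in Y$ be adjacent to $A_i$, and let $v$ be its type. Then $v\sim u$. Also $v>u$, because no vertices of type less than $u$ remain. Pick $x\in F\cap A_i$. Given $j$, pick $g\in G_u$ with $gA_i=A_j$. By the definition of fragments, $gx\in F^+$.

Let $F'$ be the type $v$ fragment at time $t-1$ containing $gx$. Then $(F')^+=F^+$, so $F'\in Y$. Moreover $F'$ is adjacent to $A_j$. This proves $f(Y\cap\partial A_i)\subseteq f(Y\cap\partial A_j)$ for all $i$ and $j$, so these sets are equal. ∎

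### 3.2. Few identifications are expensive

To step $t$ we attach $m$ *tokens*. Each token $\tau$ has a *mass* $\mu(\tau)$ and a *scale* $\sigma(\tau)\in\{1,2,\dots,\infty\}$.

- The subgroup $J$ has a token of mass $\beta_um$ and scale $\lceil\sqrt m\,\rceil$.
- Each block $A_i$ with $i\ge2$ has a token of mass $1$. Its scale is the least $M$ such that $a\le M$, $m\le M^2$, and $A_i$ is within distance $5$ in $H_{t-1}^M$ of some $A_j$ with $j<i$. If there is no such $M$, its scale is $\infty$.

**Lemma 5.** For every integer $M\ge1$, the total mass of all tokens of scale greater than $M$ is at most
$$\gamma n+\Omega d^2n/M.$$

*Proof.* Put $\Delta_t=\gamma(H_{t-1}^M)-\gamma(H_t^M)$. By Lemmas 4 and 2(a), $\Delta_t\ge0$. The sum telescopes, so $\sum_t\Delta_t\le\gamma n$.

Let $\mu_t$ be the total mass of the tokens at step $t$ that have scale greater than $M$. By (2), it suffices to prove
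$$\mu_t\le\Delta_t+\Omega d\,|E_t|/M.\tag{4}$$
We always have $\mu_t\le m-1+\beta_um\le m\,\omega(u)$. For light $u$ the last inequality is (3), and for heavy $u$ it follows from $\omega(u)=1+\beta_u$.

*Case $a>M$.* Then $\mu_t\le\Omega m\le\Omega|E_t|/M$.

*Case $a\le M$ and $m>M^2$.* Apply Lemma 2(b) to $Q=\{A_1,\dots,A_m\}$. The degree bound gives $|B|\le dM\le dm/M\le d|E_t|/M$. Hence
$$\mu_t\le m\,\omega(u)\le\Delta_t+\Omega|B|\le\Delta_t+\Omega d\,|E_t|/M.$$

*Case $a\le M$ and $m\le M^2$.* The token of $J$ has scale at most $M$. Let $Q$ consist of $A_1$ and those $A_i$, $i\geq 2$, whose tokens have scale greater than $M$. Then $\mu_t=|Q|-1$. By the definition of scale, the members of $Q$ are at pairwise distance at least $6$ in $H_{t-1}^M$. Also $|Q|(1-\omega(u))\le1$: this follows from (3) for light $u$ and is trivial for heavy $u$. Lemma 2(c) gives $\mu_t\le\Delta_t$.

This proves (4) in all cases. ∎

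Define the *price* of a token to be $L(\tau)=\min\{n,\sigma(\tau)^9\}$. Then
$$\log L(\tau)=9\int_1^{n^{1/9}}\mathbf 1[\sigma(\tau)>y]\,\frac{dy}{y}.$$
Apply Lemma 5 with $M=\lfloor y\rfloor\ge y/2$ to obtain
$$\sum_\tau\mu(\tau)\log L(\tau)\le9\int_1^{n^{1/9}}\Bigl(\gamma n+\frac{2\Omega d^2n}{y}\Bigr)\frac{dy}y\le\gamma n\log n+18\,\Omega d^2n.\tag{5}$$

### 3.3. Counting actions

We describe one random procedure, independent of any particular action, that tries to generate a gluing sequence step by step. If an instruction cannot be carried out, or the data become inconsistent, it stops without output. If it completes the gluing sequence of an action of $\Gamma$ on $X$, it outputs that action. We show that every action is output with probability at least $C^{-n}n^{-\gamma n}$.

Fix an action, and condition on the first $t-1$ steps agreeing with its gluing sequence. The data generated so far determine:

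- the type $u$, which is the least type whose cells do not yet cover $X$;
- the action of $\Lambda_u$, and hence all blocks of type $u$;
- the block $A_1$, which contains the least point not yet in a cell of type $u$;
- all the graphs $H_{t-1}^M$.

Step $t$ of the procedure has three parts.

**(i) Choose the subgroup.** Choose a positive integer $m$ with probability $2^{-m}$, and then a uniformly random subgroup of index $m$ in $G_u$.

Let $\tau$ be the token of the correct subgroup $J$. The correct index satisfies $m\le n$ and $m\le\sigma(\tau)^2$, so $m\le L(\tau)$. By (1), the choice is correct with probability at least
$$(2c)^{-m}m^{-\beta_um}\ge(2c)^{-m}L(\tau)^{-\mu(\tau)}.$$

**(ii) Choose $A_2,\dots,A_m$ in order.** To choose $A_i$, toss a fair coin.

- On heads, take the type $u$ block containing a uniformly random point of $X$.
- On tails, choose $M\ge1$ with probability $1/(M(M+1))$ and choose $j<i$ uniformly. Then take a uniformly random vertex in the ball of radius $5$ about $A_j$ in $H_{t-1}^M$.

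By the degree bound, such a ball has at most $(dM)^5$ vertices.

Suppose all earlier choices were correct. Let $\tau$ be the token of the correct $A_i$, and let $\sigma$ be its scale. The probability of heads and a correct choice is at least $1/(2n)$. If $\sigma<\infty$, then $m\le\sigma^2$, and the probability of tails and a correct choice is at least
$$\frac12\cdot\frac1{2\sigma^2}\cdot\frac1{\sigma^2}\cdot\frac1{(d\sigma)^5}=\frac1{4d^5\sigma^9}.$$
So $A_i$ is chosen correctly with probability at least $(4d^5L(\tau))^{-1}$.

**(iii) Choose the identifications.** The subgroup $J$ and the ordered list $A_1,\dots,A_m$ determine $E_t$ and the way $G_u$ permutes its blocks. For each generator $g$ of $G_u$ and each $i$, choose the image of $\min A_i$ uniformly in the block $gA_i$.

These images determine the action of $G_u$ on $E_t$, because $g$ commutes with the known action of $\Lambda_u$, which is transitive on $A_i$. They are all correct with probability at least $a^{-rm}\ge2^{-r|E_t|}$.

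Now multiply these conditional probabilities over all steps, using $m\le|E_t|$ together with (2) and (5). The fixed action is output with probability at least
$$(2^{r+3}cd^5)^{-dn}\prod_\tau L(\tau)^{-\mu(\tau)}\ \ge\ C^{-n}n^{-\gamma n},\qquad C=(2^{r+3}cd^5)^d\,e^{18\Omega d^2}.$$
The probabilities of distinct outputs sum to at most $1$. Therefore $h_n(\Gamma)\le C^nn^{\gamma n}$, which proves Proposition 3. ∎

## 4. Proofs of Theorems A and B

Let $F$ be a finite group of order $q$. Counting its actions with $k=\lfloor n/q\rfloor$ regular orbits and $n-qk$ further fixed points gives
$$h_n(F)\ge\frac{n!}{q^k\,k!\,(n-qk)!}=n^{(1-1/q)n}e^{O(n)}.\tag{6}$$
Also $h_n(\mathbb Z)=n!$, and $h_n$ is multiplicative under free products.

Given a weighted graph $\mathcal G$, choose separated nonempty cliques $C_1,\dots,C_l$ attaining $\gamma(\mathcal G)$, such that any clique with a heavy vertex is a singleton. Killing all other vertex groups gives a surjection
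$$\Gamma\twoheadrightarrow\Phi=F_1*\dots*F_l,\qquad F_i=\prod_{v\in C_i}G_v.\tag{7}$$

We use the following published result.

**Müller's theorem** [Mü]. If $F_1,\dots,F_l$ are finite groups with $\sum_i(1-1/|F_i|)>1$, then the proportion of transitive homomorphisms $F_1*\dots*F_l\to\mathrm{Sym}(n)$ tends to $1$.

*Proof of Theorem A.* Since $s_m(\mathbb Z)=1$, Proposition 3 applies. It gives the upper bound for $h_n(\Gamma)$, and hence for $s_n(\Gamma)\le h_n(\Gamma)/(n-1)!$.

In (7), each $F_i$ is finite or infinite cyclic, and $\sum_i(1-1/|F_i|)=\gamma$. By (6),
$$h_n(\Gamma)\ge h_n(\Phi)\ge n^{\gamma n}e^{-O(n)}.$$

Suppose $\Gamma$ is infinite. Then $\mathcal G$ has a heavy vertex or two nonadjacent vertices, so $\gamma\ge1$. Since $s_n(\Gamma)\ge s_n(\Phi)$, it suffices to show $s_n(\Phi)\ge n^{(\gamma-1)n}e^{-O(n)}$. There are three cases.

- If some $F_i$ is $\mathbb Z$, then a proportion $1/n$ of the homomorphisms $\Phi\to\mathrm{Sym}(n)$ send its generator to an $n$-cycle. These are transitive.
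- If all $F_i$ are finite and $\gamma>1$, apply Müller's theorem.
- If all $F_i$ are finite and $\gamma=1$, then $\Phi=\mathbb Z/2*\mathbb Z/2$. This group has a subgroup of every index. ∎

*Proof of Theorem B.* Suppose $G_v$ has only finitely many subgroups of finite index. Then all its finite actions factor through a largest finite quotient. Replacing $G_v$ by that quotient changes neither $h_n(G_v)$ nor $h_n(\Gamma)$. Make these replacements and delete the trivial vertex groups. For each remaining finite vertex group, Theorem A gives $\delta(G_v)=1-1/|G_v|\geq\frac12$.

Every other $G_v$ has finite quotients of unbounded order, so $\delta(G_v)\ge1$ by (6). For each $\varepsilon>0$ there is a constant $c$ such that
$$s_m(G_v)\le \frac{h_m(G_v)}{(m-1)!}\le c^m m^{(\delta(G_v)+\varepsilon-1)m}\quad\text{for all }m.$$
Apply Proposition 3 with each heavy weight increased by $\varepsilon$. This increases $\gamma$ by at most $\varepsilon|V(\mathcal G)|$. Letting $\varepsilon\to0$ gives $\limsup\log h_n(\Gamma)/(n\log n)\le\gamma$.

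In (7) we have $\delta(F_i)=w(C_i)$ for every $i$. So $h_n(\Gamma)\ge\prod_ih_n(F_i)$ gives the matching lower bound. ∎

Theorem A also gives a sharp bound on free quotients of finite-index subgroups.

**Corollary 6.** Let $\Gamma$ be an infinite group as in Theorem A. If a subgroup of index $m$ surjects onto a free group of rank $k$, then $k\le1+(\gamma-1)m$. Equality holds for some finite-index subgroup.

*Proof.* We may assume $k\ge1$. Sending the first generator to an $n$-cycle shows that the free group of rank $k$ has at least $(n!)^{k-1}$ subgroups of index $n$. Thus $s_{mn}(\Gamma)\ge(n!)^{k-1}$, and Theorem A gives the inequality.

The group $\Phi$ in (7) is virtually free with Euler characteristic $1-\gamma$. A free subgroup of index $m$ in $\Phi$ therefore has rank $1+(\gamma-1)m$. Its preimage in $\Gamma$ gives equality. ∎

## 5. Proof of Corollary C

The general formula is a case of Theorem A. It remains to compute three values of $\gamma$, with all weights equal to $\frac12$, and to pass from subgroups to isometry classes.

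### The dodecahedron

Here $\mathcal G_P$ is the icosahedral graph. The value $\gamma=7/4$ is stated in [BPR1], and we verify it. Cliques have at most three vertices.

- The vertices separated from a triangle form the opposite triangle. So a family containing a triangle has weight at most $\frac78+\frac78=\frac74$, and this is attained.
- The vertices separated from an edge form two triangles sharing an edge, a graph with $\gamma=1$. So a family containing a two-vertex clique has weight at most $\frac34+1=\frac74$.
- The vertices separated from a single vertex form a cone over a 5-cycle. So the independence number is $3$, and a family of singletons has weight at most $\frac32$.

### The 120-cell and the 24-cell

Suppose that in a graph $\mathcal G$ the neighbours of each vertex induce a graph with independence number at most $b$. Let $\mathcal C$ be a family of pairwise separated cliques. A vertex in one of the cliques lies in no $\partial C$, and any other vertex lies in at most $b$ of the sets $\partial C$. Hence
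$$\sum_{C\in\mathcal C}\Bigl(|C|+\frac{|\partial C|}{b}\Bigr)\le|V(\mathcal G)|.\tag{8}$$

For the 120-cell, $\mathcal G_P$ is the graph of the 600-cell. It has $120$ vertices. The neighbours of each vertex induce an icosahedral graph, so $b=3$. A closed neighbourhood has $13$ vertices. Those of two adjacent vertices share $7$, and those of three mutually adjacent vertices share $5$. Inclusion–exclusion gives the following table, in which the last column uses only that a 4-clique contains a triangle.

| $\lvert C\rvert$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $\lvert C\cup\partial C\rvert$ | $13$ | $19$ | $23$ | $\ge23$ |
| $\lvert C\rvert+\lvert\partial C\rvert/3$ | $5$ | $23/3$ | $29/3$ | $\ge31/3$ |
| $10\,w(C)$ | $5$ | $15/2$ | $35/4$ | $75/8$ |

By (8), $10\gamma\le120$. The $24$ vertices of a 24-cell inscribed in the 600-cell are pairwise nonadjacent: their angular distances are at least $60^\circ$, whereas edges of the 600-cell subtend $36^\circ$. Hence $\gamma=12$.

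For the 24-cell, $\mathcal G_P$ is the graph of the dual 24-cell, with vertices $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. The neighbours of each vertex induce a cube graph. So $b=4$, and cliques have at most three vertices. For $|C|=1,2,3$, inclusion–exclusion gives $|C\cup\partial C|=9,13,15$. The corresponding summands in (8) are $3,\frac{19}4,6$, and each is at least $6w(C)$. Thus $\gamma\le4$. The eight vertices $\pm e_i$ are pairwise nonadjacent, so $\gamma=4$.

### Isometry classes

Let $P$ be compact and write $W=W_P$. Two subgroups give isometric orbifolds exactly when they are conjugate in $\mathrm{Isom}(\mathbb H^N)$. So it suffices to show that each subgroup $K\le W$ of index $n$ is conjugate in $\mathrm{Isom}(\mathbb H^N)$ to at most $e^{O(n)}$ index $n$ subgroups of $W$, uniformly in $K$. Bounds of this kind are used in [BGLM]. We give a direct argument.

Fix an interior point $o$ of $P$. The attracting fixed points of the loxodromic elements of $W$ are dense in the sphere at infinity. So we can fix loxodromic elements $z_1,\dots,z_l\in W$ with distinct attracting fixed points, represented by future-pointing null vectors $\xi_1,\dots,\xi_l$ that span $\mathbb R^{N,1}$.

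An isometry fixing all these points is trivial. Indeed, it multiplies $\xi_i$ by some $\lambda_i>0$, and preservation of the Lorentzian form gives $\lambda_i\lambda_j=1$ for $i\ne j$. Since $l\ge3$, every $\lambda_i$ equals $1$.

The subgroup $K$ contains powers $k_i=z_i^{n_i}$ with $1\le n_i\le n$. By the previous paragraph, the $k_i$ have trivial common centraliser in $\mathrm{Isom}(\mathbb H^N)$.

Suppose $hKh^{-1}$ is an index $n$ subgroup of $W$. After conjugating it within $W$, we may assume $ho\in P$. Then
$$\mathrm{dist}(o,hk_ih^{-1}o)\le2\,\mathrm{diam}(P)+n\,\mathrm{dist}(o,z_io)=O(n).$$
By volume comparison, only $e^{O(n)}$ elements of $W$ move $o$ by at most this distance. So there are at most $e^{O(n)}$ possibilities for the tuple $(hk_ih^{-1})_{i\le l}$, and this tuple determines $h$.

Finally, an index $n$ subgroup has at most $n$ conjugates in $W$. This gives the required bound and completes the proof of Corollary C. ∎
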